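\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,ytableau,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\LM}{LM}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}

\title[SAGBI bases and spherical subgroups]{SAGBI bases for multiplicity-free summands and spherical subgroups}
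\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heuberger and Kalashnikov showed that primitive semi-standard linked tableaux index a SAGBI basis for the semi-invariants of a Kronecker quiver, and Kalashnikov showed that this basis is finite. We prove that the semi-invariants of any connected reductive group have a finite SAGBI basis, with normal initial algebra, whenever each irreducible summand of the representation is multiplicity-free. The same holds for the invariants of any product of classical groups acting on tensors of order at most two, including orthogonal and symplectic quivers, and here the basis is indexed by linked tableaux. Both results follow from a theorem on arbitrary spherical subgroups acting on sums of nilradicals of parabolic subalgebras. The conclusion can fail, in all linear coordinates and for all term orders, for summands or subgroups of complexity one and for tensors of order three.
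\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A toric degeneration of a GIT quotient $V/\!/H$ reduces many questions about the quotient to questions about a polytope. The most concrete way to look for one is to order the monomials of $\CC[V]$ and replace each invariant by its leading monomial. This succeeds if the leading monomials form a finitely generated semigroup, that is, if the ring of invariants has a finite \emph{SAGBI basis}. The Pl\"ucker algebra of a Grassmannian is the model case. Finiteness is far from automatic: for a group permuting the variables, it holds only if the group is generated by transpositions \cite{Ku,Re,TT}.

Heuberger and Kalashnikov \cite{HK} treated the Kronecker quiver, where $\SL_{r_0}\times\SL_{r_1}$ acts on $K$-tuples of matrices. They identified the lexicographic leading monomials with semi-standard pairs of \emph{linked tableaux}, so that the primitive pairs index a SAGBI basis, and they proved that this basis is finite when $r_0=r_1=2$. Kalashnikov \cite{Kal} then proved finiteness for all $r_0$ and $r_1$.

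In this paper, we show that these results depend neither on quivers nor on the general linear group. Our main results are the following.
\begin{itemize}
\item We obtain finite SAGBI bases for every connected reductive group, provided that the irreducible summands of $V$ are multiplicity-free.
\item We extend the description by linked tableaux to orthogonal and symplectic groups, and to symmetric and skew-symmetric matrices.
\item We deduce both statements from one theorem about spherical subgroups, which need be neither connected nor reductive.
\item We give counterexamples one step beyond each of these hypotheses.
\end{itemize}

We work over $\CC$. Call a SAGBI basis \emph{normal} if it is finite and the algebra spanned by the leading monomials is normal. An irreducible module $E$ of a connected reductive group $G$ is \emph{multiplicity-free} if no simple module occurs twice in any one symmetric power of $E$. Equivalently, a Borel subgroup has a dense orbit in $\mathbb{P}(E)$. The space of matrices attached to one arrow of the Kronecker quiver is an example.

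\begin{thm}\label{thm:mf}
Let $G$ be a connected reductive group, and let $V$ be a direct sum of finitely many irreducible multiplicity-free $G$-modules. There are linear coordinates on $V$ in which the invariant ring $\CC[V]^G$ and the semi-invariant ring $\CC[V]^{[G,G]}$ have normal SAGBI bases for the lexicographic order.
\end{thm}

There is no condition on the number of summands or on how they are combined. For example, the theorem covers $G_2$ on any number of copies of $\CC^7$, $\Spin_n$ for $n\le10$ on any collection of vectors and spinors, and $E_6$ on any number of copies of $\CC^{27}$ and its dual.

For classical groups we can allow more summands, and describe the basis. Let $H$ be a product of groups $\GL_r$, $\SL_r$, $\OO_r$, $\SO_r$ and $\Sp_r$. By a \emph{space of tensors of order at most two} we mean a finite direct sum of modules $\CC$, $W$, $W\otimes W'$, $S^2W$ and $\wedge^2W$, where $W$ and $W'$ are standard representations of factors of $H$, or their duals. This includes the representation spaces of ordinary quivers, of the symmetric quivers of Derksen--Weyman \cite{DW}, and of mixed quivers \cite{LZ}. A monomial in the matrix entries determines a tuple of linked tableaux, in which a tableau may now be linked to itself. The tuple is \emph{admissible} if its shapes satisfy a condition depending on the group; for $\OO_r$, all rows must have even length. See \S\ref{sec:classical} for the definitions.

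\begin{thm}\label{thm:classical}
Let $H$ be a product of classical groups and $V$ a space of tensors of order at most two. The lexicographic leading monomials of $\CC[V]^H$ are exactly the monomials of admissible semi-standard linked tableaux. The primitive ones are finite in number and index a normal SAGBI basis.
\end{thm}

For the Kronecker quiver, the term order and the tableaux are those of \cite{HK}.

We now state the general result. A closed subgroup $H\subset G$ is \emph{spherical} if a Borel subgroup has a dense orbit in $G/H$. A \emph{nilradical module} is the nilradical $\fu$ of a proper parabolic subalgebra of a simple Lie algebra, on which $G$ acts through a homomorphism to the Levi subgroup $L$ of the adjoint group whose image contains $[L,L]$. It is \emph{cominuscule} if $\fu$ is abelian. We write $V(\lambda)$ for the simple module of highest weight $\lambda$.

\begin{thm}\label{thm:main}
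Let $H$ be a spherical subgroup of a connected reductive group $G$. Let $V=V_1\oplus\dots\oplus V_K$, where each $V_a$ is a nilradical module or the adjoint module of a simple factor of $G$ of type A.
\begin{enumerate}
\item There are coordinates on $V$ and a term order for which $\CC[V]^H$ has a normal SAGBI basis. The coordinates are linear, except on non-abelian nilradicals, where they are polynomial.
\item If every $V_a$ is cominuscule, the order can be taken lexicographic. The leading monomials are then the semi-standard monomials (Definition \ref{def:ss}) whose weight $\lambda$ satisfies $V(\lambda)^H\neq0$.
\end{enumerate}
\end{thm}

Further special cases, all in linear coordinates, are the ring of highest weight vectors of any quiver, the invariants of $K$-tuples in any classical simple Lie algebra, and the $F_4$-invariants of $K$-tuples in the exceptional Jordan algebra. A case with non-abelian nilradicals is $E_7$ acting on $(\CC^{56}\oplus\CC)^{\oplus K}$. All the associated GIT quotients degenerate to normal toric varieties (Corollary \ref{cor:deg}).

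One might hope for the same conclusion for every representation of a reductive group. This is false. Recall that the \emph{complexity} of a $G$-variety is the codimension of a general Borel orbit. Theorem \ref{thm:mf} asks that each $\mathbb{P}(E)$ have complexity zero, and Theorem \ref{thm:main} asks this of $G/H$.

\begin{thm}\label{thm:sharp}
In each of the following cases, $\CC[V]^H$ has no normal SAGBI basis in any linear coordinates and for any term order:
\begin{enumerate}
\item $H\subset\SL_2$ is the quaternion group, a subgroup of complexity one, and $V=\CC^2$;
\item $H=\SL_2\times\CC^*$ and $V=S^3\CC^2\oplus\CC^2$ with $\CC^*$-weights $1$ and $-2$, so that the summands have complexity one and zero;
\item $H=\SL_4$ and $V=S^3\CC^4$.
\end{enumerate}
Moreover, for $K\geq17$ the invariants of the quaternion group on $(\CC^2)^{\oplus K}$ have no finite lexicographic SAGBI basis in any linear coordinates.
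\end{thm}

We leave two questions open. The first is whether every connected reductive group has a finite, possibly non-normal, SAGBI basis of invariants for some linear coordinates and some term order. The second is whether Theorem \ref{thm:mf} extends to all spherical subgroups of $G$ when some summands are not cominuscule.

The method has several precedents. Dual canonical bases were used to construct toric degenerations by Caldero \cite{Ca} and Alexeev--Brion \cite{AB}, and Manon \cite{Ma} glued such degenerations along dominant weights. Those constructions use valuations on the ring itself, whereas we need a term order on the ambient polynomial ring. Our passage from $H$-invariants to highest weight vectors is a form of the horospherical contraction \cite{Po}. The inequalities defining semi-standard monomials are the bracketing rule of crystal theory; see \cite{DK,vL} for matrices and \cite{SST} for PBW bases. Crystals on monomials are used to count multiplicities in \cite{PSY,CHY}. Other related work includes SAGBI bases for branching algebras in a stable range \cite{HJLTW}, polytopes counting multiplicities for acyclic quivers \cite{VW}, and cluster structures for tuples of symmetric matrices \cite{FF}.

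\subsection*{Plan of the paper}
In \S\ref{sec:background}, we collect the facts that we need. In \S\ref{sec:leading}, we reduce the problem to one summand at a time, and in \S\ref{sec:nil} we treat the summands and prove Theorem \ref{thm:main}. Theorems \ref{thm:classical} and \ref{thm:mf} are proved in \S\ref{sec:classical} and \S\ref{sec:mf}, and Theorem \ref{thm:sharp} in \S\ref{sec:sharp}. In \S\ref{sec:example}, we write down the degeneration for triples of quadrics.

\section{Background}\label{sec:background}

\subsection{SAGBI bases}
Fix a term order on $\CC[x_1,\dots,x_n]$. For a subspace $M$, let $\LM(M)$ be the set of leading monomials $\LM(g)$ of its non-zero elements. Every subspace has a basis with distinct leading monomials, and these monomials exhaust $\LM(M)$.

For a subalgebra $R$, the set $\LM(R)$ is a semigroup, and its span is the \emph{initial algebra}. A SAGBI basis is a subset of $R$ whose leading monomials generate $\LM(R)$. A non-constant element of $\LM(R)$ is \emph{primitive} if it is not a product of two non-constant elements. Choosing one element of $R$ for each primitive monomial gives a minimal SAGBI basis.

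Suppose that the exponents of $\LM(R)$ are the intersection of a rational polyhedral cone with a subgroup of $\ZZ^n$. By Gordan's lemma there are then finitely many primitive monomials, and the initial algebra is normal \cite[\S6.1]{BH}.

\subsection{Spherical subgroups}
Let $G$ be connected and reductive, with opposite Borel subgroups $B$ and $B^-$ and maximal torus $T=B\cap B^-$. Let $e_i,f_i$, $i\in I$, be Chevalley generators, generating the Lie algebras $\fn$ and $\fn^-$. We write $\cU_-=\fn^-U(\fn^-)$. For a weight $\nu$, put $\bar\nu=(\langle\nu,\alpha_i^\vee\rangle)_{i\in I}\in\ZZ^I$.

Given a spherical subgroup $H$, we always choose $B^-$ so that $B^-H$ is dense, and hence open, in $G$. Let
\[\Gamma_H=\{\lambda: V(\lambda)^H\neq0\}.\]
The following is standard; compare \cite{VK}.

\begin{lem}\label{lem:sph}
For $\lambda\in\Gamma_H$, the space $V(\lambda)^H$ is spanned by a vector $(1+u_\lambda)v_\lambda$, where $v_\lambda$ is a highest weight vector and $u_\lambda\in\cU_-$. The set $\Gamma_H$ is the intersection of a rational polyhedral cone with a subgroup of the weight lattice.
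\end{lem}

\begin{proof}
Let $\xi\in V(\lambda)^*$ take the coefficient of $v_\lambda$. It is a $B^-$-eigenvector. If $v$ is fixed by $H$ and $\xi(v)=0$, then the function $\gamma\mapsto\xi(\gamma v)$ vanishes on $B^-H$, hence on $G$, and so $v=0$. This gives the first claim.

By the Peter--Weyl theorem, $\lambda\in\Gamma_H$ if and only if there is a non-zero regular function $\phi$ on $G$ with $\phi(b\gamma h)=\lambda(b)\phi(\gamma)$ for $b\in B^-$ and $h\in H$. The weights admitting a non-zero rational function with this property form a group. The function is unique up to a scalar and has no zeros or poles on $B^-H$. It is regular exactly when its orders along the finitely many divisors in $G\setminus B^-H$ are non-negative, and these orders are additive in $\lambda$.
\end{proof}

\subsection{Cominuscule modules}
An irreducible $G$-module $E$ is cominuscule exactly when the image of $[G,G]$ in $\GL(E)$ is one of the following linear groups:
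\begin{equation}\label{eq:list}
\SL_m\otimes\SL_n\ (m,n\geq1),\quad S^2\SL_n,\quad \wedge^2\SL_n,\quad \SO_n\ (n\geq3),\quad \Spin_{10},\quad E_6.
\end{equation}
The last two act on $\CC^{16}$ and $\CC^{27}$. The class is closed under duality and contains all one-dimensional modules. The weight spaces of a cominuscule module are one-dimensional.

\subsection{The canonical basis}
Let $\tilde\fn$ be the positive part of a simple Lie algebra, and put $\cU=U(\tilde\fn)$. An ordering $\beta_1,\dots,\beta_N$ of the positive roots is \emph{convex} if every root that is a sum of two positive roots lies between them. These are exactly the orderings given by reduced words of the longest element $w_0$ \cite{Pa}. For such an ordering and suitably scaled root vectors $E_\beta$, put
\[E^{(c)}=\frac{E_{\beta_1}^{c_1}}{c_1!}\cdots\frac{E_{\beta_N}^{c_N}}{c_N!},\qquad c\in\NN^N.\]
Lusztig's canonical basis, specialized at $q=1$, is a basis $\{b_c: c\in\NN^N\}$ of $\cU$ consisting of weight vectors, with the following properties.
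\begin{itemize}
\item[(B1)] The difference $b_c-E^{(c)}$ is a combination of the $E^{(c')}$ with $c'$ lexicographically larger than $c$. See \cite{Lu90}, and \cite[\S4]{Ki} for the dual statement in all types.
\item[(B2)] For each simple root $\alpha$ and each $k$, the subspaces $E_\alpha^k\,\cU$ and $\cU E_\alpha^k$ are spanned by subsets of the basis \cite[Theorem 14.3.2]{Lu}.
\item[(B3)] The function $l_\alpha(c)=\max\{k: b_c\in E_\alpha^k\,\cU\}$ is the maximum of finitely many integral linear forms in $c$ \cite[\S3.3]{BZ}.
\end{itemize}

\section{Leading monomials of invariants}\label{sec:leading}

The highest weight vectors of a tensor product involve more than the highest weight vectors of the factors. We therefore keep track of a larger family of subspaces. For a module $M$ and $\mu\in\NN^I$, let
\[M^{\le\mu}=\{g\in M: e_i^{\mu_i+1}g=0\text{ for all }i\in I\}.\]
This space is spanned by weight vectors, and $M^{\le0}$ is the span of the highest weight vectors.

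\begin{mydef}
An \emph{ordered $G$-algebra} is a polynomial ring $A=\CC[x_1,\dots,x_n]$ with a term order and a rational action of $G$ by algebra automorphisms, such that each $x_j$ is a $T$-weight vector and every monomial of $f_ix_j$ is smaller than $x_j$. We put
\[\Sigma(A)=\{(\mu,m)\in\NN^I\times\NN^n: x^m\in\LM(A^{\le\mu})\}.\]
We say that $A$ is \emph{polyhedral} if $\Sigma(A)$ is the set of lattice points of a rational polyhedral cone.
\end{mydef}

Write $\wt(m)$ for the weight of $x^m$. By the Leibniz rule, for a non-zero element $g$ of an ordered algebra,
\begin{equation}\label{eq:lower}
\text{every monomial of every element of }\cU_-g\text{ is smaller than }\LM(g).
\end{equation}

\subsection{The group $\SL_2$}
We begin with the smallest examples, from which all our explicit inequalities will be built.

\begin{lem}\label{lem:sl2}
Let $G=\SL_2$, and let the variables $y_0,y_1,\dots$ be a weight basis of a simple module, listed by decreasing weight. Use the lexicographic order with $y_0>y_1>\cdots$.
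\begin{enumerate}
\item For $A=\CC[y_0,y_1]$, we have $(k,m)\in\Sigma(A)$ if and only if $m_1\le k$.
\item For $A=\CC[y_0,y_1,y_2]$, we have $(k,m)\in\Sigma(A)$ if and only if $m_1\le k$ and $m_1+2m_2\le k+2m_0$.
\end{enumerate}
\end{lem}

\begin{proof}
In the first case $e$ is a multiple of $y_0\,\partial/\partial y_1$, and the claim is clear.

In the second, let $\delta$ be the quadratic invariant, so that $\LM(\delta)=y_0y_2$. The products $\delta^jy_0^ry_1^sy_2^t$ with $rt=0$ form a basis of $A$, and each monomial $y^m$ leads exactly one of them. The largest $k$ with $e^kg\neq0$ is additive in products, since $e$ is a locally nilpotent derivation of a domain of characteristic zero. For this basis element it is
\[s+2t=\max(m_1,\ m_1+2m_2-2m_0).\]
Distinct basis elements of the same degree and weight have distinct values of $s+2t$. Hence $\ker e^{k+1}$ is spanned by those with $s+2t\le k$.
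\end{proof}

\subsection{Tensor products}
The next lemma comes from repeated use of the description of tensor product multiplicities in \cite{PRV}.

\begin{lem}\label{lem:glue}
Let $M$ and $M'$ be sums of finite-dimensional $[\fg,\fg]$-modules, and let $\mu\in\NN^I$. Let $(g_k)_k$ be a basis of $M^{\le\mu}$, with $g_k$ of weight $\nu_k$. Then $\mu+\bar\nu_k\in\NN^I$. If $(g'_{kl})_l$ is a basis of $(M')^{\le\mu+\bar\nu_k}$ for each $k$, then $(M\otimes M')^{\le\mu}$ has a basis of elements
\[F_{kl}\in g_k\otimes g'_{kl}+\cU_-g_k\otimes M'.\]
\end{lem}

\begin{proof}
Regard $\mu$ as a dominant weight of $[\fg,\fg]$. Let $\xi\in V(\mu)^*$ take the coefficient of the highest weight vector. It generates $V(\mu)^*$ over $U(\fn)$, and its annihilator is $\sum_iU(\fn)e_i^{\mu_i+1}$. So for any module $X$, the map $\pi=\xi\otimes\mathrm{id}:V(\mu)\otimes X\to X$ restricts to an isomorphism
\begin{equation}\label{eq:prv}
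(V(\mu)\otimes X)^{\fn}=\Hom_{\fn}(V(\mu)^*,X)\longrightarrow X^{\le\mu}.
\end{equation}
Also $\pi$ commutes with $\fn^-$, because $\xi$ vanishes on $\fn^-V(\mu)$.

Take $X=M$, and let $h_k$ correspond to $g_k$. Then $h_k$ is a highest weight vector of weight $\mu+\bar\nu_k$, which is therefore dominant, and
\[V(\mu)\otimes M=\bigoplus_kU(\fn^-)h_k.\]
Next apply \eqref{eq:prv} with the simple module $U(\fn^-)h_k$ in place of $V(\mu)$, and with $X=M'$. This gives a basis of $(V(\mu)\otimes M\otimes M')^{\fn}$ consisting of elements of
\[h_k\otimes g'_{kl}+\cU_-h_k\otimes M'.\]
Finally, apply \eqref{eq:prv} with $X=M\otimes M'$. Since $\pi(uh_k)=ug_k$ for $u\in U(\fn^-)$, the image of this basis has the required form.
\end{proof}

If $A$ and $A'$ are ordered $G$-algebras, give $A\otimes A'$ the \emph{block order}: compare the parts in $A$ first, and break ties in $A'$. This is again an ordered $G$-algebra.

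\begin{prop}\label{prop:tensor}
We have
\[\Sigma(A\otimes A')=\{(\mu,m,m'): (\mu,m)\in\Sigma(A),\ (\mu+\overline{\wt(m)},m')\in\Sigma(A')\}.\]
In particular, if $A$ and $A'$ are polyhedral, then so is $A\otimes A'$.
\end{prop}

\begin{proof}
In Lemma \ref{lem:glue}, choose the $g_k$ with distinct leading monomials, and likewise the $g'_{kl}$ for each $k$. By \eqref{eq:lower}, $\LM(F_{kl})=\LM(g_k)\LM(g'_{kl})$. These monomials are distinct, so they exhaust $\LM((A\otimes A')^{\le\mu})$.
\end{proof}

\subsection{From highest weight vectors to invariants}

\begin{prop}\label{prop:sph}
Let $A$ be an ordered $G$-algebra, and let $H$ be a closed subgroup with $B^-H$ dense. Then
\[\LM(A^H)=\{x^m: (0,m)\in\Sigma(A),\ \wt(m)\in\Gamma_H\}.\]
If $A$ is polyhedral, then $A^H$ has a normal SAGBI basis.
\end{prop}

\begin{proof}
Decompose $A$ into isotypic components. By Lemma \ref{lem:sph}, the elements of $A^H$ are the finite sums
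\[g=\sum_{\lambda\in\Gamma_H}(1+u_\lambda)g_\lambda,\]
where $g_\lambda\in A^{\le0}$ has weight $\lambda$. The non-zero $g_\lambda$ have distinct leading monomials, as their weights differ. By \eqref{eq:lower}, the largest of these is $\LM(g)$. This proves the formula. If $A$ is polyhedral, Lemma \ref{lem:sph} shows that the exponents are the intersection of a rational polyhedral cone with a subgroup of $\ZZ^n$.
\end{proof}

\section{Nilradicals and finiteness}\label{sec:nil}

\subsection{The general case}
Let $\fu$ be a nilradical module, with Levi subalgebra $\fl$. Choose the maximal torus and positive roots of the ambient simple group so that $\fu\subset\tilde\fn$, and so that $T$ and $B$ map into the corresponding subgroups of $L$. Each $e_i$ then acts either as zero or as a non-zero multiple of $E_\alpha$, for a simple root $\alpha$ of $\fl$.

Choose a convex ordering that begins with the roots $\beta_1,\dots,\beta_n$ of $\fu$. For instance, extend a reduced word of $w_{0,L}w_0$ to one of $w_0$, where $w_{0,L}$ is the longest element for $L$. Define polynomial coordinates on $\fu$ by
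\[\exp(y)=\exp(x_1E_{\beta_1})\cdots\exp(x_nE_{\beta_n}),\qquad y\in\fu.\]
The coordinate $x_j$ has weight $-\beta_j$. If $\fu$ is abelian, the coordinates are linear.

\begin{prop}\label{prop:nil}
The ring $\CC[\fu]$ has a basis $(g_m)_{m\in\NN^n}$ such that the lexicographic leading monomial of $g_m$ is $x^m$, and each $\ker e_i^{k+1}$ is spanned by a subset of the basis. For a suitable term order, $\CC[\fu]$ is a polyhedral ordered $G$-algebra.
\end{prop}

\begin{proof}
Let $\tilde N=\exp(\tilde\fn)=\exp(\fu)\rtimes N_L$, where $N_L=\tilde N\cap L$. The exponential identifies $\fu$ with $\tilde N/N_L$, and turns the adjoint action of $N_L$ into left multiplication.

Write elements of $\tilde N$ as $\exp(x_1E_{\beta_1})\cdots\exp(x_NE_{\beta_N})$. Differentiation at the identity makes $\CC[\tilde N]$ the graded dual of $\cU$, and the monomials $x^c$ are dual to the $E^{(c)}$. Let $(g_c)$ be the basis dual to $(b_c)$. By (B1), $g_c$ is $x^c$ plus lexicographically smaller monomials of the same weight.

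The right $N_L$-invariant functions are the annihilator of $\sum_\alpha\cU E_\alpha$, where $\alpha$ runs over the simple roots of $\fl$. By (B2), they are spanned by some of the $g_c$. They also form the ring $\CC[\fu]=\CC[x_1,\dots,x_n]$. Comparing leading monomials, we see that the relevant indices are exactly those in $\NN^n\times\{0\}$.

The kernel of $E_\alpha^{k+1}$, acting by left translation, is the annihilator of $E_\alpha^{k+1}\cU$. By (B2), it is spanned by the $g_c$ with $l_\alpha(c)\le k$. This proves the first claim.

Choose a linear function $w$ on the root lattice which is $-1$ on the simple roots of $\fl$, and so large on the other simple roots that $w(\beta_j)>0$ for $j\le n$. Give $x_j$ the degree $w(\beta_j)$, and order monomials by this degree and then lexicographically. Each $f_i$ lowers the degree or acts as zero, so we obtain an ordered $G$-algebra. The $g_m$ are homogeneous, so their leading monomials do not change. Hence $\Sigma(\CC[\fu])$ is cut out of $\NN^I\times\NN^n$ by inequalities $l_\alpha(m)\le\mu_i$. These are polyhedral by (B3).
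\end{proof}

\subsection{Semi-standard monomials}
Now let $V=V_1\oplus\dots\oplus V_K$ with every $V_a$ cominuscule. As variables, take a weight basis of each $V_a^*$. List those of $V_1$ first, then those of $V_2$, and so on. Within a summand, list them so that each $e_i$ sends each variable to zero or to a multiple of an earlier one. For $V_a^*=S^2\CC^n$, with variables $x_{jk}$, $j\le k$, we require the list to run along the rows. With the lexicographic order in which earlier variables are larger, $\CC[V]$ is an ordered $G$-algebra.

Fix $i\in I$. Under the copy of $\mathfrak{sl}_2$ generated by $e_i$ and $f_i$, the variables split into \emph{strings}, each a basis of a simple module. In the list \eqref{eq:list}, strings have length at most three. Length three occurs only for $(x_{jj},x_{j,j+1},x_{j+1,j+1})$ in $S^2\CC^n$, and for the three middle variables in the vector representation of an odd orthogonal group. In both cases,
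\begin{equation}\label{eq:consec}
\text{the first two variables of the string are consecutive in our list.}
\end{equation}

\begin{mydef}\label{def:ss}
Order the strings by their first variables. Given a monomial, replace each string of length two or three by
\[\begin{pmatrix}m_0\\ m_1\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}2m_0&m_1\\ m_1&2m_2\end{pmatrix}\]
respectively, where $m_0,m_1,m_2$ are the exponents of its variables. Discard the strings of length one. Concatenating gives the \emph{$i$-th array} of the monomial,
\[\begin{pmatrix}p_1&\cdots&p_s\\ q_1&\cdots&q_s\end{pmatrix}.\]
The array is \emph{$k$-semi-standard} if
\begin{equation}\label{eq:ss}
q_1+\dots+q_t\le k+p_1+\dots+p_{t-1}\qquad\text{for }1\le t\le s.
\end{equation}
A monomial is \emph{semi-standard} if all its arrays are $0$-semi-standard.
\end{mydef}

For $k=0$, condition \eqref{eq:ss} says that the two rows containing $p_t$ and $q_t$ copies of each letter $t$ form a semi-standard tableau. Note also that $\sum_t(p_t-q_t)=\langle\wt(m),\alpha_i^\vee\rangle$.

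\begin{thm}\label{thm:ss}
We have $(\mu,m)\in\Sigma(\CC[V])$ if and only if, for every $i$, the $i$-th array of $x^m$ is $\mu_i$-semi-standard.
\end{thm}

\begin{proof}
A concatenation $XY$ of arrays is $k$-semi-standard exactly when $X$ is $k$-semi-standard and $Y$ is $(k+d)$-semi-standard, where $d$ is the sum of the $p_t-q_t$ over $X$. By Proposition \ref{prop:tensor}, the statement therefore passes to tensor products with the block order. So we may assume that $V=\fu$ is irreducible.

Our list of variables orders the roots of $\fu$. Follow it with a convex ordering of the positive roots of $\fl$. We claim that the result is convex. No two roots of $\fu$ add up to a root. If $\beta$ and $\beta+\gamma$ are roots of $\fu$ and $\gamma$ is a positive root of $\fl$, then $E_\gamma$ sends the variable of $\beta+\gamma$ to a non-zero multiple of that of $\beta$. As $E_\gamma$ is an iterated bracket of the $e_i$, up to a scalar, $\beta$ precedes $\beta+\gamma$, which precedes $\gamma$. This proves the claim.

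The basis of Proposition \ref{prop:nil} now gives
\[\LM(\CC[V]^{\le\mu})=\bigcap_i\LM(\ker e_i^{\mu_i+1}).\]
It remains to compute $\LM(\ker e_i^{k+1})$ for one $i$. As an $\SL_2$-algebra, $\CC[V]$ is the tensor product of the polynomial rings on the strings. For the block order on this tensor product, the answer is \eqref{eq:ss}, by Lemma \ref{lem:sl2} and the first paragraph.

The kernel is graded by the degree in each string. So it suffices to show that the block order and our lexicographic order agree on two monomials of the same degree in each string. Consider the first string on which they differ. It has length at least two, and they first differ either at its first variable or, if it has length three, at its second. By \eqref{eq:consec}, every earlier variable of our list outside this string belongs to an earlier string, where the monomials agree. Both orders are thus decided by the same exponent.
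\end{proof}

\subsection{Traceless matrices}

\begin{prop}\label{prop:adj}
If $G$ acts on $\mathfrak{sl}_n$ through a surjection onto $\mathrm{PGL}_n$, then $\CC[\mathfrak{sl}_n]$ is a polyhedral ordered $G$-algebra for suitable linear coordinates and a suitable term order.
\end{prop}

\begin{proof}
The other simple factors of $G$ impose no conditions, so we ignore them. Let $C=\CC[x_{jk}:1\le j,k\le n]$. It carries two commuting actions of $\mathfrak{sl}_n$, with $e'_ix_{i+1,k}=x_{ik}$ and $e''_ix_{j,i+1}=x_{ji}$. Numbering the columns backwards, we identify $C$ with $\CC[\mathfrak{gl}_n]$, so that
\[e_i=e'_i-e''_{n-i},\qquad f_i=f'_i-f''_{n-i},\]
and the trace is $\tau=\sum_jx_{j,n+1-j}$. Give $x_{jk}$ the \emph{height} $n+1-j$. Order monomials by total height, and then lexicographically along the rows. Then $C$ is an ordered $G$-algebra, and $\LM(\tau)=x_{1n}$.

Decompose each graded piece of $C$ into modules $M\otimes M'$ for the two actions, and apply Lemma \ref{lem:glue} to each. The part of $F_{kl}$ of greatest height is $g_k\otimes g'_{kl}$, and these parts are linearly independent. So $C^{\le\mu}$ has the same leading monomials as their span. This is the span of the polynomials $g$, of some weight $\nu$ for the first action, such that
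\[(e'_i)^{\mu_i+1}g=0\quad\text{and}\quad(e''_{n-i})^{\mu_i+\bar\nu_i+1}g=0\qquad\text{for all }i.\]
By Theorem \ref{thm:ss} for $\SL_n\times\SL_n$, we have $(\mu,m)\in\Sigma(C)$ exactly when each array
\[\begin{pmatrix}m_{i1}&\cdots&m_{in}&m_{1,n-i}&\cdots&m_{n,n-i}\\ m_{i+1,1}&\cdots&m_{i+1,n}&m_{1,n-i+1}&\cdots&m_{n,n-i+1}\end{pmatrix}\]
is $\mu_i$-semi-standard. The exponent $m_{1n}$ occurs only for $i=1$, as $p_n$ and as $q_{n+1}$. It therefore cancels from every inequality \eqref{eq:ss}. Let $S_\mu$ be the set of monomials in $\LM(C^{\le\mu})$ not involving $x_{1n}$. It follows that $C^{\le\mu}$ has a basis of elements $\tau^kg$, with $k\geq0$ and one $g\in C^{\le\mu}$ for each leading monomial in $S_\mu$.

Now $\CC[\mathfrak{sl}_n]=C/(\tau)$ is the polynomial ring in the variables other than $x_{1n}$, and the quotient map replaces $x_{1n}$ by a combination of smaller variables. So the quotient is an ordered $G$-algebra for the restricted order, and each $g$ keeps its leading monomial. The quotient map is a split surjection of $G$-modules, so it maps $C^{\le\mu}$ onto $\CC[\mathfrak{sl}_n]^{\le\mu}$. Hence $\Sigma(\CC[\mathfrak{sl}_n])$ is the face $m_{1n}=0$ of $\Sigma(C)$.
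\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $B^-$ with $B^-H$ dense. Each $\CC[V_a]$ is polyhedral by Propositions \ref{prop:nil} and \ref{prop:adj}, and hence so is $\CC[V]$ by Proposition \ref{prop:tensor}. Part (1) follows from Proposition \ref{prop:sph}. Part (2) follows from the same proposition and Theorem \ref{thm:ss}.
\end{proof}

For a character $\theta$ of $H$, let $\CC[V]_\theta$ be the space of semi-invariants of weight $\theta$.

\begin{cor}\label{cor:deg}
In the setting of Theorem \ref{thm:main}, every non-empty quotient
\[V/\!/_\theta H=\Proj\bigoplus_{k\geq0}\CC[V]_{k\theta}\]
has a flat degeneration to a normal toric variety.
\end{cor}

\begin{proof}
The map $h\mapsto(h,\theta(h)^{-1})$ embeds $H$ as a spherical subgroup of $G\times\CC^*$. Adjoin a variable $t$ of weight one for $\CC^*$, which adds a cominuscule summand. The ring $\CC[V][t]^H=\bigoplus_k\CC[V]_{k\theta}t^k$ has a normal SAGBI basis, which we may take homogeneous in $t$. A graded algebra with a finite SAGBI basis degenerates flatly to its initial algebra \cite{CHV}.
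\end{proof}

\section{Linked tableaux for classical groups}\label{sec:classical}

Let $H=\prod_pH_p$, where $H_p$ is $\GL$, $\SL$, $\OO$, $\SO$ or $\Sp$ of a space $W_p$ with basis $w_1,\dots,w_{r_p}$. We choose the basis so that an orthogonal group fixes $\sum w_j^2$ and a symplectic group fixes $\sum w_{2j-1}\wedge w_{2j}$. We call the indices $p$ \emph{vertices}. An orthogonal or symplectic vertex has one \emph{side}, carrying $W_p$. A general or special linear vertex has two sides $p^+$ and $p^-$, carrying $W_p$ and $W_p^*$ with the dual basis. Write $W_s$ for the space on side $s$.

Let $V$ be a space of tensors of order at most two. After adding a vertex with group $\SL_1$ to account for vectors and scalars, we can write $V=V_1\oplus\dots\oplus V_K$, where each $V_a^*$ is
\[W_s\otimes W_{s'}\ \ (s\neq s'),\qquad S^2W_s,\qquad\text{or}\qquad\wedge^2W_s.\]
In the last two cases we set $s'=s$. The variables are $x^a_{jk}$, with $j\le k$ in the symmetric case and $j<k$ in the skew-symmetric case. List them lexicographically by $(a,j,k)$, and use the lexicographic term order.

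A monomial determines a tuple $(T_s)$ of \emph{linked tableaux}, one for each side. Each factor $x^a_{jk}$ contributes a box labelled $ak$ to row $j$ of $T_s$, and a box labelled $aj$ to row $k$ of $T_{s'}$. These two boxes are linked. Labels are ordered lexicographically, and each row is sorted. Let $\lambda^s$ be the sequence of all $\dim W_s$ row lengths of $T_s$.

\begin{mydef}
The tuple is \emph{semi-standard} if, in each $T_s$, any two consecutive rows $j$ and $j+1$ form a semi-standard tableau once the boxes coming from the skew-symmetric variables $x^a_{j,j+1}$ are deleted and the gaps closed. It is \emph{admissible} if the following holds at each vertex:
\[\begin{array}{ll}
\GL: & \lambda^{p^+}=\lambda^{p^-},\\
\SL: & \lambda^{p^+}-\lambda^{p^-}\text{ is a constant sequence},\\
\OO: & \text{all }\lambda^p_j\text{ are even},\\
\SO: & \text{all }\lambda^p_j\text{ have the same parity},\\
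\Sp: & \lambda^p_{2j-1}=\lambda^p_{2j}\text{ for all }j.
\end{array}\]
\end{mydef}

If there are no skew-symmetric summands, the first condition says that each $T_s$ is semi-standard in the usual sense.

\begin{proof}[Proof of Theorem \ref{thm:classical}]
Let $G=\prod_s\GL(W_s)$, with $B$ upper triangular. It contains $H$, with a linear factor embedded by $h\mapsto(h,{}^th^{-1})$. Each $V_a$ is a cominuscule $G$-module, and our list of variables is as in \S\ref{sec:nil}.

We check that $B^-H$ is dense, one vertex at a time. Let $J$ be the matrix of $\sum w_{2j-1}\wedge w_{2j}$. By Gaussian elimination, a general square, symmetric or skew-symmetric matrix has the form $b\,{}^tb'$, $b\,{}^tb$ or $bJ\,{}^tb$ respectively, with $b$ and $b'$ lower triangular. This is the claim for $\GL$, $\OO$ and $\Sp$. The groups $\SL$ and $\SO$ give the same sets $B^-H$ as $\GL$ and $\OO$, because each of their cosets in the larger group contains a diagonal matrix.

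The weight of a monomial is $(\lambda^s)_s$. By Schur's lemma, and the classical description of the $\GL_r$-modules with an orthogonal or symplectic fixed vector \cite[Chapter 12]{GW}, a dominant weight lies in $\Gamma_H$ exactly when it is admissible.

Consider the $j$-th simple root of $\GL(W_s)$. A string of length two consists of two variables which put the same label in rows $j$ and $j+1$ of $T_s$. A string $(x^a_{jj},x^a_{j,j+1},x^a_{j+1,j+1})$ with exponents $(m_0,m_1,m_2)$ puts the label $aj$ in these rows $2m_0$ and $m_1$ times, and the label $a(j+1)$ in them $m_1$ and $2m_2$ times. The only other boxes in these rows come from skew-symmetric variables $x^a_{j,j+1}$, which are strings of length one. The order of the strings agrees with the order of their labels. So the array of Definition \ref{def:ss} records the content of the two rows after the deletion, and the two notions of semi-standard agree. Now apply Theorem \ref{thm:main}(2).
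\end{proof}

For the Kronecker quiver, one tableau at each vertex is empty, so the other must be rectangular. We recover the leading monomials of \cite{HK} and the finiteness theorem of \cite{Kal}.

\begin{eg}\label{eg:self}
Let $\SL_2$ act on three symmetric $2\times2$ matrices. The monomial $x^1_{11}x^2_{12}x^3_{22}$ gives one tableau, linked to itself:
\[\begin{ytableau}11&11&22\\21&32&32\end{ytableau}\]
It is semi-standard and rectangular. The corresponding invariant is the determinant of the $3\times3$ matrix of coefficients.
\end{eg}

\begin{eg}
For the Kronecker quiver with dimension vector $(2,2)$, the group $\SL_2\times\SL_2$ acts on each summand as $\SO_4$. In orthonormal coordinates, the leading monomials correspond to semi-standard tableaux with entries $1,\dots,K$ whose four row lengths have the same parity. Such a tableau splits into columns of length four and pairs of shorter columns of equal length. So the $4\times4$ determinants and the minors of size at most three of the Gram matrix form a SAGBI basis, in line with the standard monomial theory of \cite{DP}. Its degrees are at most $6$ for every $K$, whereas the degrees of the basis in \cite{HK} grow with $K$.
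\end{eg}

\section{Multiplicity-free summands}\label{sec:mf}

Kac \cite{Kac} classified the irreducible multiplicity-free modules $E$. The image of $[G,G]$ in $\GL(E)$ is either in the list \eqref{eq:list} or one of
\begin{equation}\label{eq:kac}
\Sp_{2n}\otimes\SL_m\ \ (n\geq2,\text{ with }m\le3\text{ or }n=2),\qquad\Spin_7,\qquad\Spin_9,\qquad G_2.
\end{equation}
The last three act on $\CC^8$, $\CC^{16}$ and $\CC^7$. Each module in \eqref{eq:kac} becomes cominuscule for a larger group. We need one enlargement that works for all summands at once.

\begin{proof}[Proof of Theorem \ref{thm:mf}]
Passing to a finite cover, write $G=Z\times\prod_pG_p$, with $Z$ a torus and each $G_p$ simple and simply connected. Define $\hat G_p\supset G_p$ by
\[\hat G_p=\begin{cases}
\SL_{2n}&\text{if }G_p=\Sp_{2n},\ n\geq3,\\
\SO_7&\text{if }G_p=G_2,\\
\Spin_{n+1}\times\Spin_n&\text{if }G_p=\Spin_n,\ n=5,7,9,\\
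G_p&\text{otherwise.}
\end{cases}\]
In the third case the embedding is diagonal, and we identify $\Sp_4\subset\SL_4$ with $\Spin_5\subset\Spin_6$. Each $G_p$ is spherical in $\hat G_p$. The first two cases are in Kr\"amer's list \cite{Kr}. The third holds by \cite{VK}, because the restriction of a simple module from $\Spin_{n+1}$ to $\Spin_n$ has no multiplicities. So $G$ and $[G,G]$ are spherical in $\hat G=Z\times\prod_p\hat G_p$.

By \eqref{eq:list} and \eqref{eq:kac}, a factor $\Sp_{2n}$ with $n\geq3$ enters a summand only through $\CC^{2n}$, and a factor $G_2$ only through $\CC^7$. These actions extend to $\SL_{2n}$ and $\SO_7$. A factor $\Spin_n$ with $n=5,7,9$ enters through its vector or its spin representation. We let $\hat G_p$ act on the vector representation through $\Spin_n$, and on the spin representation through a half-spin representation of $\Spin_{n+1}$. The image of the latter is $\SL_4$, $\SO_8$ or $\Spin_{10}$.

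In this way every summand becomes a $\hat G$-module in the list \eqref{eq:list}. Choose $B^-\subset\hat G$ so that $B^-[G,G]$, and hence $B^-G$, is dense. Theorem \ref{thm:main} then applies to both subgroups, with the same linear coordinates and lexicographic order.
\end{proof}

\section{Complexity one and tensors of order three}\label{sec:sharp}

Normal SAGBI bases can be ruled out by the Hilbert series alone.

\begin{lem}\label{lem:hilb}
Let $R\subset\CC[V]$ be a graded subalgebra of dimension $d$ whose Hilbert series satisfies $(-1)^dh(1/t)=t^ah(t)$. If $R$ has a normal SAGBI basis in some linear coordinates, then $R_a\neq0$.
\end{lem}

\begin{proof}
The initial algebra is a normal semigroup ring with Hilbert series $h$. By Stanley's reciprocity theorem \cite[\S\S4.4 and 6.3]{BH}, $(-1)^dh(1/t)$ counts the elements of the semigroup in the relative interior of its cone. So there is such an element of degree $a$.
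\end{proof}

For the lexicographic order we can also rule out finiteness.

\begin{prop}\label{prop:lex}
Let $H$ be a finite group, and $V$ an $H$-module with no one-dimensional summand and $\dim V>4|H|$. Then $\CC[V]^H$ has no finite lexicographic SAGBI basis in any linear coordinates.
\end{prop}

\begin{proof}
Let $x_1>\dots>x_n$ be the coordinates, and let $\mathcal{C}$ be the closed convex cone spanned by the exponents of $\LM(\CC[V]^H)$. We first show, for any finite group and any module, that all but at most $2|H|$ of the coordinate vectors lie in $\mathcal{C}$. We use induction on $n$, the case $n=0$ being empty.

Let $v=(1,0,\dots,0)\in V$. Let $W$ be the span of its orbit, and $H'$ the stabilizer of the line $\CC v$. The linear forms on $V/W$ have an echelon basis, whose leading variables omit $\dim W$ of the $x_j$, including $x_1$. Use this basis as coordinates on $V/W$. Lexicographic leading monomials in $\CC[V/W]$ then correspond to those in $\CC[V]$.

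Choose a form $\phi$ of degree $|H|$ with $\phi(v)=1$ that vanishes on the other lines of the orbit. For a non-zero $g\in\CC[V/W]^{H'}$ and $d\geq0$, consider the invariant $\sum_{h\in H}h(\phi g^d)$. No $hg$ involves $x_1$. The coefficient of $x_1^{|H|}$ in $h\phi$ is $\phi(h^{-1}v)$, which is $1$ for $h\in H'$ and $0$ otherwise. So this invariant has leading monomial $x_1^{|H|}\LM(g)^d$. Taking $d=0$ and $d\to\infty$, we see that $\mathcal{C}$ contains the first coordinate vector and the exponent of $\LM(g)$. By induction, $\mathcal{C}$ misses at most $\dim W-1+2|H'|$ coordinate vectors. This is at most $2|H|$: either $H'=H$ and $\dim W=1$, or $2|H'|\le|H|$ and $\dim W\le|H|$.

Now take $V$ as in the statement, and suppose that $\LM(\CC[V]^H)$ is finitely generated. Then every rational ray of $\mathcal{C}$ contains a non-zero exponent. So for at least $n-2|H|$ indices $j$, some homogeneous invariant $F$ has a positive power of $x_j$ as its leading monomial. Such an $F$ involves $x_j$ and no earlier variable. The smallest space of linear forms in which $F$ can be written is $H$-stable. Hence the largest submodule of $\langle x_j,\dots,x_n\rangle$ is strictly larger than that of $\langle x_{j+1},\dots,x_n\rangle$. Each such step changes the dimension by at least two, so there are at most $n/2$ such indices. This gives $n\le4|H|$, a contradiction.
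\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In each case we compute the Hilbert series and apply Lemma \ref{lem:hilb}.

(1) Here $h=(1+t^6)/(1-t^4)^2$, so $a=2$. There is no invariant of degree $2$.

(2) The $\SL_2$-invariants are the covariants of the binary cubic. They have the classical basis $F_1^iF_2^jF_3^kF_4^l$ with $k\le1$, where $F_1,\dots,F_4$ have bidegrees $(1,3),(2,2),(3,3),(4,0)$ \cite[\S3.7]{St}. Invariance under $\CC^*$ means $4l=5i+2j+3k$, and the total degree is then $9i+6j+9k$. The solutions with $i\le3$ and $j\le1$ have degrees $0,18,24,42$. Hence
\[h=\frac{(1+t^{18})(1+t^{24})}{(1-t^{12})(1-t^{36})},\]
so $a=6$. There is no invariant of degree $6$.

(3) The invariants of quaternary cubics form a free module, with generators of degrees $0$ and $100$, over a polynomial ring with generators of degrees $8,16,24,32,40$ \cite{Be}. So $a=120-100=20$, and there is no invariant of degree $20$.

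The last statement of the theorem is Proposition \ref{prop:lex} with $|H|=8$.
\end{proof}

\section{An example of a toric degeneration}\label{sec:example}

Let $\SL_n$ act on the space $V$ of triples of quadratic forms in $n$ variables, and let $X_n=\Proj\CC[V]^{\SL_n}$. By Theorem \ref{thm:classical}, the leading monomials correspond to semi-standard rectangular tableaux with $n$ rows, linked to themselves. Let $w$ be the width, and let $M^a_{jk}$ be the number of labels $ak$ in row $j$. Being linked means that $M^1,M^2,M^3$ are symmetric with even diagonal entries.

A label $1k$ can occur only in rows $j\le k$, and a label $3k$ only in rows $j\geq k$. By symmetry, $M^1$ and $M^3$ are diagonal. Write $M^1=\mathrm{diag}(y_1,\dots,y_n)$ and $M^2=(z_{jk})$. The matrix $M^3$ is then determined by $w$, and the conditions reduce to
\begin{gather*}
z_{jk}=z_{kj}\geq0,\qquad y_n\geq0,\qquad y_1+\sum_lz_{1l}\le w,\\
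y_{j+1}+\sum_{l\le k}z_{j+1,l}\ \le\ y_j+\sum_{l<k}z_{jl}\qquad(1\le j<n,\ 1\le k\le n).
\end{gather*}
The lattice consists of the integer points for which all $y_j$, $z_{jj}$ and $w-\sum_lz_{jl}$ are even. Thus $X_n$ degenerates to the normal projective toric variety, of dimension $n(n+3)/2$, defined by this cone with the grading $w$.

For $n=2$ there are six lattice points with $w=2$ and one with $w=3$. They correspond to the six polarizations of the discriminant and to the determinant in Example \ref{eg:self}.

\begin{thebibliography}{99}
\bibitem{AB} V.~Alexeev and M.~Brion, \emph{Toric degenerations of spherical varieties}, Selecta Math. \textbf{10} (2004).
\bibitem{Be} N.~D.~Beklemishev, \emph{Invariants of cubic forms of four variables}, Moscow Univ. Math. Bull. \textbf{37} (1982).
\bibitem{BZ} A.~Berenstein and A.~Zelevinsky, \emph{Tensor product multiplicities, canonical bases and totally positive varieties}, Invent. Math. \textbf{143} (2001).
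\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge Univ. Press, 1998.
\bibitem{Ca} P.~Caldero, \emph{Toric degenerations of Schubert varieties}, Transform. Groups \textbf{7} (2002).
\bibitem{CHY} I.~Cavey, A.~Hardt and A.~Yong, \emph{A combinatorial rule for $GL$-multiplicities of $A_n$-quiver loci}, arXiv:2608.06664.
\bibitem{CHV} A.~Conca, J.~Herzog and G.~Valla, \emph{Sagbi bases with applications to blow-up algebras}, J. Reine Angew. Math. \textbf{474} (1996).
\bibitem{DK} V.~I.~Danilov and G.~A.~Koshevoi, \emph{Arrays and the combinatorics of Young tableaux}, Russian Math. Surveys \textbf{60} (2005).
\bibitem{DP} C.~De Concini and C.~Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. \textbf{21} (1976).
\bibitem{DW} H.~Derksen and J.~Weyman, \emph{Generalized quivers associated to reductive groups}, Colloq. Math. \textbf{94} (2002).
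\bibitem{FF} Y.~Fan and J.~Fei, \emph{Cluster algebras for bosonic plethysm}, arXiv:2608.00963.
\bibitem{GW} R.~Goodman and N.~Wallach, \emph{Symmetry, representations, and invariants}, Springer, 2009.
\bibitem{HK} L.~Heuberger and E.~Kalashnikov, \emph{Quiver semi-invariants and SAGBI bases}, arXiv:2312.17224.
\bibitem{HJLTW} R.~Howe, S.~Jackson, S.~T.~Lee, E.-C.~Tan and J.~Willenbring, \emph{Toric degeneration of branching algebras}, Adv. Math. \textbf{220} (2009).
\bibitem{Kac} V.~G.~Kac, \emph{Some remarks on nilpotent orbits}, J. Algebra \textbf{64} (1980).
\bibitem{Kal} E.~Kalashnikov, \emph{A toric degeneration of Kronecker moduli spaces}, arXiv:2410.19961.
\bibitem{Ki} Y.~Kimura, \emph{Quantum unipotent subgroup and dual canonical basis}, Kyoto J. Math. \textbf{52} (2012).
\bibitem{Kr} M.~Kr\"amer, \emph{Sph\"arische Untergruppen in kompakten zusammenh\"angenden Liegruppen}, Compositio Math. \textbf{38} (1979).
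\bibitem{Ku} S.~Kuroda, \emph{The infiniteness of the SAGBI bases for certain invariant rings}, Osaka J. Math. \textbf{39} (2002).
\bibitem{vL} M.~van Leeuwen, \emph{Double crystals of binary and integral matrices}, Electron. J. Combin. \textbf{13} (2006).
\bibitem{LZ} A.~A.~Lopatin and A.~N.~Zubkov, \emph{Representations of quivers, their generalizations and invariants}, arXiv:0711.3588.
\bibitem{Lu90} G.~Lusztig, \emph{Canonical bases arising from quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{3} (1990).
\bibitem{Lu} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem{Ma} C.~Manon, \emph{Newton--Okounkov polyhedra for character varieties and configuration spaces}, arXiv:1403.3990.
\bibitem{Pa} P.~Papi, \emph{A characterization of a special ordering in a root system}, Proc. Amer. Math. Soc. \textbf{120} (1994).
\bibitem{PRV} K.~R.~Parthasarathy, R.~Ranga Rao and V.~S.~Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. \textbf{85} (1967).
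\bibitem{Po} V.~L.~Popov, \emph{Contraction of the actions of reductive algebraic groups}, Math. USSR-Sb. \textbf{58} (1987).
\bibitem{PSY} A.~Price, A.~Stelzer and A.~Yong, \emph{Gr\"obner crystal structures}, arXiv:2510.07560.
\bibitem{Re} Z.~Reichstein, \emph{SAGBI bases in rings of multiplicative invariants}, Comment. Math. Helv. \textbf{78} (2003).
\bibitem{SST} B.~Salisbury, A.~Schultze and P.~Tingley, \emph{Combinatorial descriptions of the crystal structure on certain PBW bases}, Transform. Groups \textbf{23} (2018).
\bibitem{St} B.~Sturmfels, \emph{Algorithms in invariant theory}, Springer, 1993.
\bibitem{TT} N.~M.~Thi\'ery and S.~Thomass\'e, \emph{Convex cones and SAGBI bases of permutation invariants}, CRM Proc. Lecture Notes \textbf{35} (2004).
\bibitem{VW} M.~Vergne and M.~Walter, \emph{Moment cone membership for quivers in strongly polynomial time}, arXiv:2303.14821.
\bibitem{VK} \`E.~B.~Vinberg and B.~N.~Kimelfeld, \emph{Homogeneous domains on flag manifolds and spherical subgroups of semisimple Lie groups}, Funct. Anal. Appl. \textbf{12} (1978).
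\end{thebibliography}

\end{document}
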